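\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\euP}{\mathfrak P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Valuation criterion]{An elementary proof of the valuation criterion for normal basis generators in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a finite Galois extension of complete local fields of
characteristic $p$. Elder proved that the valuation of an element can force it
to generate a normal basis precisely when $L/K$ is a fully ramified
$p$-extension, and that the valuations which do so are those congruent to
$-d-1$ modulo $[L:K]$. Here $d=v_L(h'(\pi))$, where $\pi$ is a prime element of
$L$ with minimal polynomial $h$ over $K$. We give a short proof from first
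principles. Sufficiency comes from one polynomial identity and a count of
orbits. All of the necessary conditions come from a single congruence, obtained
by subtracting two elements of equal trace.
\end{abstract}

\maketitle

By the Normal Basis Theorem, every finite Galois extension $L/K$ with group $G$
has a normal basis generator: an element $\rho$ with $K[G]\cdot\rho=L$, or
equivalently, one whose conjugates $\sigma\rho$, $\sigma\in G$, are linearly
independent over $K$. Byott and Elder \cite{byott-elder} asked whether, in a
local field, such an element can be recognized from its valuation alone. Call an
integer $i$ a \emph{certificate} if every element of $L$ of valuation $i$ is a
normal basis generator. Which extensions have certificates, and what are they?

Elementary abelian extensions of $p$-adic fields were treated in
\cite{byott-elder}, and abelian $p$-extensions in characteristic $p$ by Thomas
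\cite{thomas}. The complete answer in characteristic $p$ is due to Elder
\cite{elder}. For sufficiency he uses Euler's trace formulas, the vanishing of
$\hat H^{-1}(G,L)$, the radical of $K[G]$ and Nakayama's Lemma. For necessity he
uses ramification groups, traces of ideals and the structure of tame extensions.
Two later papers reprove the theorem in greater generality. Byott \cite{byott},
working with Hopf--Galois extensions, keeps Nakayama's Lemma and handles
necessity by separate constructions, based on the inverse different and on
idempotents from modular representation theory. De Smit, Florence and Thomas
\cite{dft}, working in any characteristic, use traces of ideals, a duality for
the sets of valuations of subspaces of $L$, and the different of a tame
extension. They recover Elder's theorem from the existence of fixed vectors for
$p$-groups.

The proof below needs no theory of the different, no ramification groups, no
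duality and no structure theory of $K[G]$. Nor does it assume the Normal Basis
Theorem. Its first half joins two classical arguments, both written out in full.
The main simplification is in the second half, where one congruence replaces the
case analysis (see Remark~\ref{credit} for the sources of the ideas).

Let $K$ be complete with respect to a discrete valuation. Write $N=[L:K]$, let
$\Tr$ be the trace from $L$ to $K$, let $v$ be the valuation of $L$ with
$v(L^\times)=\mathbb Z$, and let $\euP$ be its maximal ideal. Define $e$ by
$v(K^\times)=e\mathbb Z$, so that $L/K$ is fully ramified when $e=N$. We use two
facts about local fields: conjugate elements have the same valuation, and $N/e$
is the degree of the residue field extension \cite[II \S2]{serre}. As in
\cite{byott} and \cite{dft}, the residue field need not be perfect.

\begin{theorem}[Elder]
Let $K$ be a complete local field of characteristic $p$, and let $L/K$ be a
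Galois extension of finite degree $N$ with $G=\Gal(L/K)$.
\begin{enumerate}
\item[(a)] Suppose that $L/K$ is fully ramified and $N$ is a power of $p$. Let
$\pi$ be a prime element of $L$, let $h(X)$ be its minimal polynomial over $K$,
and put $d=v(h'(\pi))$. Then $K[G]\cdot\rho=L$ for every $\rho\in L^\times$ with
$v(\rho)\equiv-d-1\bmod N$.
\item[(b)] There are no other certificates. That is, if $L/K$ is as in
\textup{(a)} and $i\not\equiv-d-1\bmod N$, or if $L/K$ is not a fully ramified
$p$-extension and $i$ is any integer, then some $\rho_i\in L$ has $v(\rho_i)=i$
and $K[G]\cdot\rho_i\neq L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $c_0,\dots,c_{N-1}\in K$, not all zero. Each nonzero term $c_j\pi^j$ has
valuation $\equiv j\bmod N$, so these valuations are distinct. Hence
$\sum c_j\pi^j$ is nonzero, and its valuation is $\equiv j\bmod N$ for some $j$
with $c_j\ne0$. In particular $\pi$ has degree $N$, and
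$h(X)=\prod_{\sigma\in G}(X-\sigma\pi)$. Now the polynomial
$$
g(X)=\sum_{\sigma\in G}\sigma(\rho)\,\frac{h(X)}{X-\sigma\pi}
=\Tr(\rho)X^{N-1}+\text{terms of lower degree}
$$
is fixed by $G$, so it lies in $K[X]$. Its value $g(\pi)=\rho\,h'(\pi)$ has
valuation $\equiv N-1\bmod N$. Therefore $\Tr\rho\neq0$.

Suppose that the conjugates of $\rho$ satisfy a nontrivial linear relation over
$K$. Let $A\subseteq K$ be the $\mathbb F_p$-span of its coefficients. Then
$$
R=\Big\{(a_\sigma)_{\sigma\in G}: a_\sigma\in A,\
\sum_{\sigma\in G}a_\sigma\,\sigma\rho=0\Big\}
$$
is a finite nonzero $\mathbb F_p$-vector space, so $p$ divides $|R|$. The group
$G$ acts on $R$, since applying $\tau$ to the relation $(a_\sigma)$ gives the
relation $(a_{\tau^{-1}\sigma})$. Every orbit has $p$-power length, so $p$
divides the number of fixed points. As $0$ is fixed, so is some nonzero
relation. All of its coefficients are equal, and thus $\Tr\rho=0$. This
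contradiction proves (a).

(b) Let $L/K$ be any finite Galois extension that has a certificate, and let $C$
be the set of elements of $L^\times$ whose valuation is a certificate. Elements
of $C$ have independent conjugates, and hence nonzero trace. Multiplication by
$K^\times$ preserves normal basis generators, so it preserves $C$. We may
therefore fix $x\in C$ with $\Tr x=1$.

Take any $y\in C$. Then $y$ and $x\Tr y$ both lie in $C$, while their
difference, having trace zero, does not. So the valuation of the difference is
neither $v(y)$ nor $v(x\Tr y)$. This forces $v(y-x\Tr y)>v(x\Tr y)$, that is,
\begin{equation}\label{key}
\frac{y}{x\Tr y}\equiv1\bmod\euP\qquad\text{for all }y\in C.\tag{$*$}
\end{equation}

Taking valuations in \eqref{key} gives $v(y)\equiv v(x)\bmod e$. So the
certificates lie in one class modulo $e$. For an extension as in (a), this must
be the class of $-d-1$ modulo $N$.

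Taking $y=ux$, for any unit $u$ of $L$, gives $u\equiv\Tr(ux)\bmod\euP$. So $L$
and $K$ have the same residue field, and $L/K$ is fully ramified.

Taking $y=\sigma x$ gives $\sigma(x)/x\equiv1\bmod\euP$ for all $\sigma\in G$.
Let $\sigma$ have order $m$ prime to $p$, and put
$z=x+\sigma x+\dots+\sigma^{m-1}x$. Then $z/x\equiv m\not\equiv0\bmod\euP$, so
$v(z)=v(x)$ and $z$ is a normal basis generator. Since $\sigma z=z$, we have
$\sigma=1$. By Cauchy's Theorem, $G$ is a $p$-group.
\end{proof}

\begin{remark}\label{credit}
Both steps of (a) are known. The polynomial $g$ is a Lagrange interpolation
polynomial, as in the usual proof of the formulas of Euler
\cite[III \S6]{serre} that \cite{elder} uses at this point. That nonzero trace
suffices for a $p$-extension in characteristic $p$ is
\cite[Proposition 7]{thomas}, and goes back at least to Childs and Orzech
\cite{childs-orzech}. Our count of orbits is the standard proof of the fixed
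vector theorem quoted in \cite{dft}, applied to the relations among the
conjugates.

In (b), the idea of correcting an element to make its trace vanish appears in
\cite[\S2]{dft} and \cite[\S4]{byott}, and the element $ux-x\Tr(ux)$ itself
appears in the latter. There the different is needed to control the valuation of
the correction. Here $x$ is supplied by the assumed certificate, so no estimate
for the trace is needed. The resulting congruence \eqref{key} also shows that
$G$ is a $p$-group, with the sum $z$ taking the place of the idempotents of
\cite[\S3]{byott} and the tame subextensions of \cite{elder} and \cite{dft}.
\end{remark}

The criteria of \cite{byott-elder} and \cite{thomas} are phrased in terms of
ramification breaks. For completeness we recall the translation, which is also
in \cite{elder} and plays no part in the proof above.

\begin{proposition}
Let $L/K$ be as in \textup{(a)}, with $N>1$ and perfect residue field. Let $b$
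be its largest lower ramification break and $\varphi$ its Herbrand function, so
that $\varphi(b)$ is the largest upper break. Then
$$-d-1=b-N(\varphi(b)+1).$$
\end{proposition}

\begin{remark}
The upper breaks of an abelian extension are integers (Hasse--Arf). In that case
the certificates are the integers congruent to $b$ modulo $N$, as in
\cite{thomas}.
\end{remark}

\begin{proof}[Proof of the Proposition]
By \cite[IV \S3 Lemma 3]{serre},
$$N(\varphi(b)+1)=\sum_{\sigma\in G}\min\{v(\sigma\pi-\pi),\,b+1\}.$$
The identity contributes $b+1$. For $\sigma\ne1$ we have
$v(\sigma\pi-\pi)\le b+1$, so the remaining terms add up to $v(h'(\pi))=d$.
\end{proof}

We close by locating the role of the characteristic.

\begin{remark}
Only the count of $R$ requires $K$ itself to have characteristic $p$. The proof
of \eqref{key} and of its three consequences needs only residue characteristic
$p$. In characteristic zero (a) can fail: no power of $\sqrt2$ generates a
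normal basis of $\mathbb Q_2(\sqrt2)/\mathbb Q_2$
\cite[Example 1]{byott-elder}. The extensions for which it does hold are studied
in \cite{dft}.
\end{remark}

\end{document}
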